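\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cons}[thm]{Construction}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{Codegree conditions for tiling arbitrary $k$-partite $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_{k-1}(n,F)$ be the least minimum codegree that forces a perfect $F$-tiling in a $k$-graph of order $n$. Mycroft (JCTA, 2016) proved that $t_{k-1}(n,F)\le n/2+o(n)$ for every $k$-partite $k$-graph $F$. He showed that equality holds if the sizes of the vertex sets meeting every edge of $F$ evenly have a common factor. We prove the converse for all $k\ge3$, with a gap that depends only on $k$. In particular, the threshold of every $3$-partite $3$-graph is either $n/2+o(n)$ or at most $n/3+o(n)$, and we determine it asymptotically for all regular ones. We then bound the error term at $n/2$, for every $3$-partite $3$-graph, by a Tur\'an number of its links. Thus the error is bounded, as Mycroft conjectured, whenever some link is a forest. Finally, for every rational $\alpha\in(0,1)$ we construct a $3$-partite $3$-graph whose threshold is $n/2+\Theta(n^\alpha)$.
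\end{abstract}

\section{Introduction}
A {\it $k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, its edges. For a $k$-graph $F$, a family of disjoint copies of $F$ in $H$ is an {\it $F$-tiling}, and it is an {\it $F$-factor} (or a {\it perfect $F$-tiling}) if it covers $V(H)$. The {\it minimum codegree} $\delta_{k-1}(H)$ is the least number of edges containing a set of $k-1$ vertices. When $|V(F)|$ divides $n$, we denote by $t_{k-1}(n,F)$ the least $t$ for which $\delta_{k-1}(H)\ge t$ forces an $F$-factor in every $k$-graph $H$ of order $n$. Only such $n$ are considered.

For graphs this threshold is well understood. Following Hajnal and Szemer\'edi~\cite{HS}, Alon and Yuster~\cite{AY}, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, K\"uhn and Osthus~\cite{KO} found $t_1(n,F)$ up to an additive constant for every $F$. Their answer depends on an arithmetic property of the colourings of $F$.

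No such theorem is known for $k\ge3$. The threshold was found for a single edge by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and for $K_4^3$ by Lo and Markstr\"om~\cite{LM} and by Keevash and Mycroft~\cite{KM}. Han and Treglown~\cite{HT} and Lang~\cite{Lang} gave general criteria for a dense hypergraph to have an $F$-factor.

The broadest explicit result concerns $k$-partite $k$-graphs. A {\it realisation} of $F$ is a partition $V_1,\dots,V_k$ of $V(F)$ such that each edge has one vertex in each class, and $F$ is {\it $k$-partite} if it has one. We always assume that $k\ge3$ and that $F$ has an edge. Let $\mathcal S(F)$ be the set of class sizes over all realisations, and put $\sigma(F)=\min\mathcal S(F)/|V(F)|$. Let $\gcd(F)$ be the greatest common divisor of all differences between two class sizes of the same realisation.

\begin{thm}[Mycroft~\cite{M}]\label{mycroft}
For every $k$-partite $k$-graph $F$,
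\begin{equation}\label{e1}
t_{k-1}(n,F)\le o(n)+\begin{cases}
n/2&\text{always},\\
\sigma(F)n&\text{if }\gcd(F)=1,\\
\max\{\sigma(F),1/p\}\,n&\text{if }\gcd(\mathcal S(F))=1<\gcd(F),
\end{cases}
\end{equation}
where $p$ is the least prime dividing $\gcd(F)$. If $F$ is complete $k$-partite, then the smallest applicable bound is attained.
\end{thm}

This leaves two problems. The first is to find the threshold when $F$ is not complete, and in particular to decide when it is as large as $n/2$. The second is to find the error term.

\begin{conj}[\cite{M}]\label{conj}
The term $o(n)$ in (\ref{e1}) may be replaced by a constant $C(F)$.
\end{conj}

Gao, Han and Zhao~\cite{GHZ} disproved this and related the error term for complete $F$ with $\gcd(F)=1$ to Tur\'an numbers. Hou, Liu and Ma~\cite{HLM} studied two families of $3$-graphs with threshold $n/2+o(n)$. For the complete $3$-partite $3$-graph $K^3(s)$ with classes of size $s$, they showed that the error is $O(n^{1-1/s})$, and that this is sharp for $s=2$. For a spanning subgraph $K^3_{s,s}$ of $K^3(s)$, they found the exact threshold, in which the error is bounded.

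Here we consider arbitrary $k$-partite $k$-graphs. For $i\in\{0,1\}$ define
\[
\T_i(F)=\{S\subseteq V(F): |S\cap e|\equiv i\!\!\pmod 2\text{ for all }e\in E(F)\},
\]
and put
\[
g(F)=\gcd\{|S|:S\in\T_0(F)\},\qquad c_k=\frac{2^{k-2}-1}{2^{k-1}-1}.
\]
So $c_3=1/3$, $c_4=3/7$, and $1/3\le c_k<1/2$. The condition $g(F)>1$ is Mycroft's property (P1), which he showed to be sufficient for the threshold to be $n/2+o(n)$. Our main result is that it is also necessary.

\begin{thm}\label{main}
A $k$-partite $k$-graph $F$ satisfies $t_{k-1}(n,F)=n/2+o(n)$ if and only if $g(F)>1$. If $g(F)=1$, then $t_{k-1}(n,F)\le c_kn+o(n)$.
\end{thm}

The criterion can be tested by linear algebra over $\mathbb F_2$; see the remark in Section~2. For $k=3$ the theorem settles the first problem in the whole range above $n/3$. Moreover, if $F$ is a regular $3$-graph, then a set meeting all its edges contains at least a third of its vertices. So the triples meeting a fixed set of $\lceil n/3\rceil-1$ vertices contain no $F$-factor, and we obtain the following.

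\begin{cor}\label{regular}
Let $F$ be a regular $3$-partite $3$-graph. Then $t_2(n,F)=n/2+o(n)$ if $g(F)>1$, and $t_2(n,F)=n/3+o(n)$ otherwise.
\end{cor}

For example, the Pasch configuration $\{abc,ab'c',a'bc',a'b'c\}$ has threshold $n/3+o(n)$, because $\{a',b',c'\}$ and $\{a,a',b,b'\}$ belong to $\T_0$. Hence $c_3$ is best possible. We do not know the best constant for $k\ge4$, but it must tend to $1/2$.

\begin{prop}\label{largek}
For all integers $p\ge2$ and $k\ge2p^3$ there is a $k$-partite $k$-graph $F$ with $g(F)=1$ and $t_{k-1}(n,F)\ge(1-1/p)n/2-O(1)$.
\end{prop}

We turn to the error term. Fix a realisation of a $3$-partite $3$-graph $F$. The {\it link} of a vertex $u$ is the bipartite graph, between the two classes not containing $u$, formed by the pairs that make an edge with $u$. A bipartite graph {\it contains a link of $F$} if it has a copy of some link with these two classes on opposite sides. Let $z(n,F)$ be the largest number of edges in a bipartite graph with at most $n$ vertices on each side that contains no link of $F$. If $F$ has an isolated vertex, put $z(n,F)=0$.

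\begin{thm}\label{error}
For every $3$-partite $3$-graph $F$ there is a constant $C$ such that
\[
t_2(n,F)\le \frac n2+C\,\frac{z(n,F)}n+C.
\]
\end{thm}

By the K\H ov\'ari--S\'os--Tur\'an theorem this contains the bound $O(n^{1-1/s})$ for $K^3(s)$. If a single link of $F$ is a forest, as in $K^3_{s,s}$ or in any linear $3$-graph, then $z(n,F)=O(n)$, and Conjecture~\ref{conj} holds for the first line of (\ref{e1}). On the other hand, Theorem~\ref{error} is attained, and the conjecture fails, with every rational exponent.

\begin{thm}\label{rational}
For every rational $\alpha\in(0,1)$ there is a $3$-partite $3$-graph $F$ with $t_2(n,F)=n/2+\Theta(n^\alpha)$.
\end{thm}

Our results do not determine the threshold of a general $F$ with $g(F)=1$. The lower bounds near $n/2$ all start from the standard parity construction.

\begin{cons}
For disjoint sets $X,Y$ and $i\in\{0,1\}$, let $\B_i[X,Y]$ consist of all $k$-sets $e\subseteq X\cup Y$ with $|e\cap X|\equiv i\pmod2$.
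\end{cons}

Each $(k-1)$-set is completed to an edge of $\B_i[X,Y]$ by the remaining vertices of exactly one of $X$ and $Y$. We call this part its {\it proper side}. Every copy of $F$ in $\B_0[X,Y]$ meets $X$ in a multiple of $g(F)$ vertices. If $g(F)>1$, we can choose $|X|,|Y|\ge n/2-1$ with $g(F)\nmid|X|$, which gives $t_{k-1}(n,F)>n/2-k$. This is \cite[Proposition 2.1]{M}.

We use the following notation. Throughout, $m=|V(F)|$. For $v\in V(H)$, let $N(v)$ be the family of $(k-1)$-sets that form an edge with $v$. Given a partition $V(H)=X\cup Y$, the {\it type} of a copy of $F$ is the number of its vertices in $X$. An integer is {\it $\mu$-robust} if it is the type of at least $\mu n^m$ copies of $F$. We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$.

\section{Lemmas and proofs of main results}
We begin with the two constructions.

\begin{proof}[Proof of Proposition~\ref{largek}]
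Let $O$ have classes $\{a_j,b_j\}$, $1\le j\le k$, and let its edges be the $2^{k-1}$ transversals that contain an even number of the $a_j$. Obtain $F$ by duplicating each vertex of $O$ other than $a_1$ and $b_1$. Unions of two classes give members of $\T_0(F)$ of sizes $6$ and $8$. The $a_j$ together with their duplicates give one of size $2k-1$. Hence $g(F)=1$.

Suppose that $S\in\T_0(F)$ has odd size. A vertex and its duplicate are both in $S$ or both outside, so $|S\cap\{a_1,b_1\}|=1$. Comparing two edges of $O$ that differ exactly in classes $1$ and $j$ gives $|S\cap\{a_j,b_j\}|=1$ for every $j$.

Take $|X|,|Y|\ge n/2-1$ with $|X|$ odd, and a labelling $\ell:X\cup Y\to\mathbb Z_p$ that is as balanced as possible on each part. Form $H$ by deleting from $\B_0[X,Y]$ the edges $e$ with
\[
\sum_{v\in e}\ell(v)\equiv\left\lfloor\frac{|e\cap X|}{2p}\right\rfloor\pmod p.
\]
Each $(k-1)$-set loses one label class of its proper side, so $\delta_{k-1}(H)\ge(1-1/p)n/2-O(1)$.

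An $F$-factor of $H$ would include a copy of odd type. By the second paragraph, this gives $x_j\in X$ and $y_j\in Y$, $1\le j\le k$, such that all transversals with an even number of the $x_j$ are edges of $H$. The difference $\ell(x_j)-\ell(y_j)$ is the same for at least $2p^2$ indices $j$. Choose $0\le u<p$ with $u\equiv\sum_j\ell(y_j)$. In $\{y_1,\dots,y_k\}$, replace $y_j$ by $x_j$ for $2pu$ of these indices. The label sum is still $u$, so the resulting set was deleted, a contradiction.
\end{proof}

As in~\cite{GHZ,HLM}, we obtain a large error term by adding a sparse $3$-graph to an extremal one. We get the sparse $3$-graph by adding one vertex class to the random algebraic construction of Bukh and Conlon~\cite{BC}.

\begin{lem}\label{algebraic}
For every rational $\alpha\in(0,1)$ there are $c>0$ and a finite family $\G$ of connected bipartite graphs with the following properties.
\begin{enumerate}
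\item[(i)] Every $\G$-free bipartite graph of order $n$ has $O(n^{1+\alpha})$ edges.
\item[(ii)] For large $n$ and disjoint sets $Z_1,Z_2,Z_3$ with sizes in $[n/5,n]$, there is a $3$-partite $3$-graph $R$ with these classes in which every link is $\G$-free and any two vertices from different classes lie in at least $cn^\alpha$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha=1-a/b$ with integers $0<a<b$. By \cite[Lemmas 1.1, 1.3 and 2.2]{BC} there is a rooted tree $T$ with $b$ edges, $a$ unrooted vertices and $r=b+1-a$ roots that has two properties. First, for each $p$, a graph of order $n$ without $p$ distinct labelled copies of $T$ agreeing on the roots has $O(n^{1+\alpha})$ edges. Second, if a union of copies agreeing on the roots has $j$ unrooted vertices, then it has at least $jb/a$ edges. Let $\G$ consist of the bipartite unions of $p$ distinct labelled copies agreeing on the roots, with $p$ chosen below. Then (i) holds.

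Let $q$ be a power of $2$ with $n\le q^b<2^bn$, and identify each $Z_i$ with a subset of its own copy of $\mathbb F_q^b$. Put $s=2b(r+3)$. Choose $a$ independent, uniformly random polynomials over $\mathbb F_q$ of degree at most $sb$ in $3b$ variables. Their common zeros form a $3$-partite $3$-graph $R^*$ on the three copies of $\mathbb F_q^b$. Any $sb$ distinct triples are edges independently, each with probability $q^{-a}$ \cite[Lemma 2.3]{BC}.

Fix a vertex $v$ and images of the roots, and let $N$ count the labelled copies of $T$ with these roots in the link of $v$. The second property gives $\mathbb E N^s=O(1)$. The copies correspond to the $\mathbb F_q$-points of a difference of two varieties of bounded complexity defined over $\mathbb F_q$. By \cite[Lemma 2.7]{BC}, such a set has either fewer than $p$ points, for a constant $p$, or at least $q/2$ points. Hence $\Pr(N\ge p)=O(q^{-s})$. There are $O(q^{b(r+1)})$ choices for $v$ and the roots, so with probability $1-o(1)$ all links are $\G$-free.

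Let $R=R^*[Z_1\cup Z_2\cup Z_3]$. The degree in $R$ of a pair from different classes is a sum of $s$-wise independent indicators, with mean $\lambda=\Theta(q^{b-a})=\Theta(n^\alpha)$. Its $s$th central moment is $O(\lambda^{s/2})$, so it is below $\lambda/2$ with probability $O(q^{-s/2})$. A union bound over the $O(q^{2b})$ pairs proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}, assuming Theorem~\ref{error}]
Take $c$ and $\G$ from Lemma~\ref{algebraic}, and let $h$ be the largest order of a member of $\G$. Start with a complete $3$-partite $3$-graph with classes $U_1,U_2,U_3$, where $|U_1|=|U_2|=2h$, $|U_3|\ge2h$ and $|U_3|+|\G|$ is even. For each $G\in\G$, add to the third class a vertex $v_G$ whose link is a copy of $G$ between $U_1$ and $U_2$. This defines $F$. By (i), $z(n,F)=O(n^{1+\alpha})$, so Theorem~\ref{error} gives the upper bound.

Put $D=cn^\alpha$. Split $n$ vertices into $X$ and $Y$, with $|X|$ odd and $0\le n/2-D/2-|X|\le2$. Split $Y$ evenly into $Y_1$ and $Y_2$. Take $R$ on $X,Y_1,Y_2$ as in (ii), and let $H=\B_0[X,Y]\cup R$. A pair inside $X$ or inside $Y$ has degree at least $|Y|-2$, and any other pair has degree at least $|X|-1+D$. Thus $\delta_2(H)\ge n/2+D/2-3$.

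Consider a copy of $F$ in $H$, and let $S$ be its set of vertices in $X$. The edges meeting $S$ oddly lie in $R$. So their links contain no member of $\G$, and in particular no $K_{h,h}$. Choose $h$-sets $U_j'\subseteq U_j$, each contained in $S$ or disjoint from it. For $u\in U_1$, all edges between $u$, $U_2'$ and $U_3'$ meet $S$ with the same parity, which must therefore be even. It follows that $S$ does not split $U_1$. Likewise it splits neither $U_2$ nor $U_3$, and it meets all edges of the complete part evenly.

Now all edges through $v_G$ meet $S$ with the same parity, which again must be even. So $v_G$ is in $S$ exactly when $U_3$ is. Hence $S$ is a union of classes of $F$, and $|S|$ is even. As $|X|$ is odd, $H$ has no $F$-factor.
\end{proof}

The upper bounds rest on four lemmas, in all of which $F$ is a $k$-partite $k$-graph and $H$ is a $k$-graph of order $n$. The first reduces the problem to a congruence. It follows from the lattice-based absorbing method.

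\begin{lem}[Absorption lemma]\label{absorb}
Let $1/3\le c<1$ and $1/n\ll\mu\ll\gamma,1/m$, with $m\mid n$. Suppose that $\delta_{k-1}(H)\ge(c+2\gamma)n$ and $H$ has no $F$-factor. Then there is a partition $V(H)=X\cup Y$ with $|X|,|Y|\ge cn$ for which the following holds. Suppose that there are at least two $\mu$-robust types. Let $j$ be one of them and let $d$ be the greatest common divisor of their differences. Then no $F$-tiling $M$ with $0\le|M|\le m$ satisfies
\begin{equation}\label{e2}
|X\setminus V(M)|\equiv j\,(n/m-|M|)\pmod d.
\end{equation}
In particular, $d>1$.
\end{lem}

Exchanging $X$ and $Y$ replaces $j$ by $m-j$ and turns (\ref{e2}) into an equivalent congruence.

The second lemma says that above $n/3$ every obstruction is nearly contained in a parity construction. For perfect matchings this phenomenon was found by Keevash, Knox and Mycroft~\cite{KKM}.

\begin{lem}[Stability lemma]\label{stable}
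Let $1/n\ll\mu\ll\epsilon\ll\gamma,1/m$. Suppose that $\delta_{k-1}(H)\ge(1/3+\gamma)n$ and that $X\cup Y$ is a partition of $V(H)$ with $|X|,|Y|\ge n/3$. If no two consecutive integers are $\mu$-robust, then for some $i\in\{0,1\}$ at most $\epsilon n^k$ edges of $H$ lie outside $\B_i[X,Y]$.
\end{lem}

Such an $H$ may miss a positive proportion of $\B_i[X,Y]$. The third lemma shows that above $c_kn$ it still has copies of $F$ of every type that occurs in $\B_i[X,Y]$.

\begin{lem}\label{embed}
Let $1/n\ll\mu,\epsilon\ll\gamma,1/m$. Suppose that $\delta_{k-1}(H)\ge(c_k+2\gamma)n$ and that $X\cup Y$ is a partition of $V(H)$ with $|X|,|Y|\ge c_kn$. If at most $\epsilon n^k$ edges lie outside $\B_i[X,Y]$, then $|S|$ is $\mu$-robust for every $S\in\T_i(F)$.
\end{lem}

The fourth lemma supplies copies that correct the residue when $g(F)>1$.

\begin{lem}\label{extremal}
Let $k=3$ and $1/n\ll\epsilon,1/C\ll1/m$. Suppose that $\delta_2(H)\ge n/2+Cz(n,F)/n+C$, that $X\cup Y$ is a partition of $V(H)$ with $|X|,|Y|\ge n/3$, and that at most $\epsilon n^3$ edges lie outside $\B_0[X,Y]$. Then every set $W$ of at most $2m^2$ vertices is disjoint from a copy of $F$ of type $|S|+1$ or $|S|-1$, for some $S\in\T_0(F)$.
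\end{lem}

We also need to know that $\T_1(F)$ gives no further obstruction.

\begin{fact}\label{odd}
If $g(F)=1$ and $i\in\{0,1\}$, then the differences $|S|-|S'|$ with $S,S'\in\T_i(F)$ have greatest common divisor $1$.
\end{fact}

\begin{proof}
For $i=0$ this holds because $\emptyset\in\T_0(F)$. Suppose that a prime $p$ divides all the differences for $i=1$. Take a realisation $V_1,\dots,V_k$ and any $S\in\T_0(F)$, and put $s_j=|S\cap V_j|$. If $U$ is one of $V_1$, $V_2$, $V_3$ and $V_1\cup V_2\cup V_3$, then both $U$ and $U\triangle S$ lie in $\T_1(F)$. So $p$ divides $|S|-2s_j$ for $j=1,2,3$, and also $|S|-2(s_1+s_2+s_3)$. If $p=2$, then $p\mid|S|$ at once. Otherwise, subtracting the last number from the sum of the first three gives $p\mid2|S|$. In both cases $p\mid g(F)$, a contradiction.
\end{proof}

\noindent{\bf Remark.} The family $\T_0(F)$ is the orthogonal complement of the edges in $\mathbb F_2^{V(F)}$. So $g(F)$ is even if and only if $F$ has a spanning subgraph with all degrees odd. Call two vertices equivalent if no member of $\T_0(F)$ separates them. An odd prime $p$ divides $g(F)$ if and only if it divides the size of every equivalence class. Indeed, $2|S|=\sum_v(1-\chi_v(S))$, where $\chi_v(S)=(-1)^{|S\cap\{v\}|}$ is a nontrivial character of $\T_0(F)$, and distinct characters are linearly independent over $\mathbb F_p$.

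\begin{proof}[Proof of Theorem~\ref{main}]
If $g(F)>1$, then Theorem~\ref{mycroft} and the parity construction give $t_{k-1}(n,F)=n/2+o(n)$.

Let $g(F)=1$ and $1/n\ll\mu\ll\epsilon\ll\gamma,1/m$. Suppose that $\delta_{k-1}(H)\ge(c_k+2\gamma)n$ and $H$ has no $F$-factor. Take $X,Y$ from Lemma~\ref{absorb} with $c=c_k$. No two consecutive integers are $\mu$-robust, as that would give $d=1$. So Lemma~\ref{stable} gives $i$ such that at most $\epsilon n^k$ edges lie outside $\B_i[X,Y]$. By Lemma~\ref{embed}, $|S|$ is $\mu$-robust for all $S\in\T_i(F)$. Fact~\ref{odd} now gives $d=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{error}]
It suffices to treat large $n$. Let $1/n\ll\mu\ll\epsilon,1/C\ll1/m$, and suppose that $\delta_2(H)\ge n/2+Cz(n,F)/n+C$ but $H$ has no $F$-factor. Apply Lemmas~\ref{absorb} and~\ref{stable} as above, with $c=1/3$ and $\gamma=1/12$. Since $\B_1[X,Y]=\B_0[Y,X]$ for $k=3$, we may assume that $i=0$.

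By Lemma~\ref{embed}, $|S|$ is $\mu$-robust for all $S\in\T_0(F)$. These sets include $\emptyset$ and the union of two classes. So $1\le d\le m$, and $d$ divides every such $|S|$. Repeated use of Lemma~\ref{extremal} gives $2m$ disjoint copies of $F$ whose types are $\pm1$ modulo $d$, and $m$ of them have the same sign. A suitable number of these forms a tiling $M$ with $d\mid|X\setminus V(M)|$. This is (\ref{e2}) with $j=0$, a contradiction.
\end{proof}

Lemmas~\ref{absorb} and~\ref{stable} are proved in Section~3, and Lemmas~\ref{embed} and~\ref{extremal} in Section~4.

\section{Absorption and stability lemmas}
We first state the results we use. Two vertices $u,v$ are {\it $(t,\eta)$-close} if there are at least $\eta n^{tm-1}$ sets $A$ of size $tm-1$ such that both $H[A\cup\{u\}]$ and $H[A\cup\{v\}]$ have $F$-factors. A set is {\it $(t,\eta)$-closed} if any two of its vertices are $(t,\eta)$-close. Both properties persist when $\eta$ is decreased.

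\begin{lem}[Lemma 4.2 in~\cite{LM}]\label{close}
Let $1/n\ll\eta\ll\rho,1/m$. If at least $\rho\binom n{k-1}$ members of $N(u)\cap N(v)$ each lie in at least $\rho n$ edges, then $u$ and $v$ are $(1,\eta)$-close.
\end{lem}

\begin{lem}[\cite{HT}; see also Lemma 3.3 in~\cite{HLM}]\label{partition}
Let $1/n\ll\beta\ll\eta\ll\delta,1/m$. Suppose that every vertex is $(1,\eta)$-close to at least $\delta n$ vertices, and that among any three vertices two are $(1,\eta)$-close. Then $V(H)$ has a partition into at most two $(2,\beta)$-closed parts, each of size at least $(\delta-\eta)n$.
\end{lem}

For a partition of $V(H)$ into $r$ parts, the {\it index vector} of a set lists the sizes of its intersections with the parts. Let $L^\mu\subseteq\mathbb Z^r$ be generated by the index vectors attained by at least $\mu n^m$ copies of $F$. Let $L_{\max}$ consist of the vectors whose coordinate sum is divisible by $m$.

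The next lemma is a special case of \cite[Theorem 3.1]{HT}. That theorem assumes that the codegree forces a tiling which misses boundedly many vertices. This holds by \cite[Theorem 1.5]{M}, since $\sigma(F)\le1/3$.

\begin{lem}[Han and Treglown~\cite{HT}]\label{lattice}
Let $1/n\ll\beta,\mu\ll\gamma,1/m$, with $m\mid n$, and let $\delta_{k-1}(H)\ge(1/3+\gamma)n$. Suppose that $V(H)$ is partitioned into $(2,\beta)$-closed parts of size at least $n/3$, and that $|L_{\max}/L^\mu|\le m$. If there is an $F$-tiling $M$ with $0\le|M|\le m$ such that the index vector of $V(H)\setminus V(M)$ lies in $L^\mu$, then $H$ has an $F$-factor.
\end{lem}

We use supersaturation in the following form.

\begin{lem}[\cite{E,ES}]\label{super}
Let $1/n\ll\rho'\ll\rho,1/r,1/m$ and $|V|=n$. If $\mathcal E\subseteq V^r$ and $|\mathcal E|\ge\rho n^r$, then at least $\rho'n^{rm}$ sequences $(U_1,\dots,U_r)$ of disjoint $m$-sets satisfy $U_1\times\dots\times U_r\subseteq\mathcal E$.
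\end{lem}

A given $m$-set is covered by $O(n^{(r-1)m})$ of these sequences. So if each sequence spans a copy of $F$ of type $j$, then $j$ is $\mu$-robust for $\mu\ll\rho'$.

\begin{proof}[Proof of Lemma~\ref{absorb}]
We check the hypotheses of Lemma~\ref{partition} by the count used in~\cite{HLM}. Put $\rho=\gamma/10$ and take $\beta\ll\eta\ll\rho,1/m$. By Lemma~\ref{close}, $u$ and $v$ are $(1,\eta)$-close whenever $|N(u)\cap N(v)|\ge\rho\binom n{k-1}$. Every vertex has $|N(v)|\ge(1/3+2\gamma)\binom n{k-1}$, so among any three vertices two are close. Also,
\[
\sum_{u\ne v}|N(u)\cap N(v)|\ge\big((c+2\gamma)n-1\big)|N(v)|,
\]
and a vertex not close to $v$ contributes at most $3\rho|N(v)|$. Hence at least $(c+\gamma)n$ vertices are close to $v$. Lemma~\ref{partition} gives at most two $(2,\beta)$-closed parts, each of size at least $cn$.

If there is one part, then $L^\mu=L_{\max}$ by Lemma~\ref{super}, and Lemma~\ref{lattice} gives an $F$-factor. So there are two parts $X,Y$. The lattice $L^\mu$ is generated by $(j,m-j)$ and $(d,-d)$, and hence $|L_{\max}/L^\mu|=d\le m$. The index vector of $V(H)\setminus V(M)$ lies in $L^\mu$ exactly when (\ref{e2}) holds. So Lemma~\ref{lattice} completes the proof.
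\end{proof}

\begin{proof}[Proof of Lemma~\ref{stable}]
Choose $\mu\ll\eta\ll\epsilon$. Call a $(k-1)$-set {\it mixed} if it has at least $\eta n$ neighbours in each of $X$ and $Y$. The first claim extends \cite[Claim 2]{HLM}.

\begin{claim}\label{mixed}
Fewer than $\eta n^{k-1}$ sets are mixed.
\end{claim}

Suppose otherwise. Then at least $\eta n^{k-1}/k$ mixed sets have the same number of vertices in $X$. List each of them with its vertices in $X$ first, and append a neighbour in $X$ and a neighbour in $Y$. This gives at least $\eta^3n^{k+1}/k$ tuples.

Let $(U_1,\dots,U_{k+1})$ be any sequence given by Lemma~\ref{super}, so that $U_k\subseteq X$ and $U_{k+1}\subseteq Y$. Fix a realisation of $F$ and embed $V_j$ in $U_j$ for $j<k$. We may embed all of $V_k$ in $U_{k+1}$. We may also embed one vertex of $V_k$ in $U_k$ and the rest in $U_{k+1}$. The two types are consecutive and do not depend on the sequence, so both are $\mu$-robust. This contradiction proves Claim~\ref{mixed}.

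\medskip
For a $(k-1)$-set $A$, let $\pi(A)\in\{0,1\}$ be the more frequent parity of $|e\cap X|$ among the edges $e\supset A$, with ties broken arbitrarily. Call an edge $e$ {\it regular} if $|e\cap X|\equiv\pi(A)\pmod2$ for all its $(k-1)$-subsets $A$. By Claim~\ref{mixed}, at most $2\eta n^k$ edges are irregular. Call a $(k-2)$-set {\it clean} if it lies in at most $\sqrt\eta\,n^2$ irregular edges. At most $k^2\sqrt\eta\,n^{k-2}$ sets are not clean.

\begin{claim}\label{local}
If $T$ is clean, then $\pi(T\cup\{v\})$ has the same value for all but at most $2\sqrt\eta\,n/\gamma$ vertices $v\notin T$.
\end{claim}

Let $G$ be the graph of pairs that form a regular edge with $T$. Call a vertex {\it high} if its degree in $G$ exceeds $n/3$. Any other vertex outside $T$ lies together with $T$ in at least $\gamma n$ irregular edges, so there are at most $2\sqrt\eta\,n/\gamma$ such vertices.

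Label $v$ by $\pi(T\cup\{v\})+|T\cap X|$ modulo $2$. Both ends of an edge $uv$ of $G$ have label $|\{u,v\}\cap X|$ modulo $2$. So the neighbours of a vertex with label $0$ have label $0$ and lie in its own part. The neighbours of a vertex with label $1$ have label $1$ and lie in the other part.

Suppose that some high vertex has label $1$. Then the other part contains more than $n/3$ vertices with label $1$. One of them is high, so this is true of both parts. As $|X|,|Y|\le2n/3$, each part has fewer than $n/3$ vertices with label $0$, and so none of these is high. Thus all high vertices have the same label, which proves Claim~\ref{local}.

\medskip
Choose distinct vertices $u_1,\dots,u_{k-1},w_1,\dots,w_{k-1}$ uniformly at random, and put $A_j=\{w_1,\dots,w_j,u_{j+1},\dots,u_{k-1}\}$. By Claim~\ref{local},
\[
\Pr\big(\pi(A_{j-1})\ne\pi(A_j)\big)=O_k(\sqrt\eta/\gamma)\qquad(1\le j\le k-1).
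\]
Hence $\Pr(\pi(A_0)\ne\pi(A_{k-1}))\le\epsilon/4$. Fix a value of $A_0$ for which the conditional probability is at most $\epsilon/4$, and let $i=\pi(A_0)$. Only $O(n^{k-2})$ sets of size $k-1$ meet $A_0$, so at most $\epsilon n^{k-1}/2$ sets $A$ have $\pi(A)\ne i$. Every edge outside $\B_i[X,Y]$ is irregular or contains such a set. So there are at most $(2\eta+\epsilon/2)n^k\le\epsilon n^k$ of these edges.
\end{proof}

\section{Extremal case}
In this section almost all edges of $H$ lie in a parity construction, and proper sides are taken with respect to that construction.

\subsection{Proof of Lemma~\ref{embed}}
At most $k\epsilon n^{k-1}/\gamma$ sets of size $k-1$ lie in more than $\gamma n$ edges outside $\B_i[X,Y]$. Every other $(k-1)$-set has at least $(c_k+\gamma)n$ neighbours in its proper side. So there are at least $(n/4)^{2k-2}$ choices of distinct vertices $x_1,\dots,x_{k-1}\in X$ and $y_1,\dots,y_{k-1}\in Y$ for which all $2^{k-1}$ transversals of the pairs $\{x_j,y_j\}$ have this property.

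Fix such a choice and put $h=2^{k-2}$, so that $hc_k=(h-1)(1-c_k)$. Exactly $h$ transversals have proper side $X$. As $|X|\le(1-c_k)n$, they have at least
\[
h(c_k+\gamma)n-(h-1)|X|\ge h\gamma n
\]
common neighbours $x_k\in X$. In the same way, the other $h$ transversals have at least $h\gamma n$ common neighbours $y_k\in Y$. We obtain at least $\gamma^24^{2-2k}n^{2k}$ tuples $(x_1,y_1,\dots,x_k,y_k)$ in which every transversal that belongs to $\B_i[X,Y]$ is an edge of $H$.

Apply Lemma~\ref{super} to these tuples, and let $(X_1,Y_1,\dots,X_k,Y_k)$ be any resulting sequence. Given $S\in\T_i(F)$ and a realisation $V_1,\dots,V_k$, embed $V_j\cap S$ in $X_j$ and $V_j\setminus S$ in $Y_j$. Each edge of $F$ meets $S$ with parity $i$, so it is mapped to an edge of $H$. This gives a copy of $F$ of type $|S|$. Hence $|S|$ is $\mu$-robust.\qed

\subsection{Proof of Lemma~\ref{extremal}}
As in \cite[Claim 4]{HLM}, we look for a copy of $F$ with exactly one vertex in the wrong part. When the link of that vertex is not complete, its non-adjacent pairs may lie in other edges of $F$, so we have to control those pairs as well.

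Put $\zeta=1/(100m^2)$ and $K=3m/\zeta$. Call a pair {\it bad} if it has more than $\zeta n$ neighbours outside its proper side. Call a vertex {\it bad} if it lies in more than $\zeta n/4$ bad pairs. All other pairs and vertices are {\it good}. There are at most $3\epsilon n^2/\zeta$ bad pairs, and hence at most $24\epsilon n/\zeta^2\le\zeta n/4$ bad vertices.

Each of $X$ and $Y$ is the proper side of some good pair, so both have size at least $(1/2-\zeta)n$, and hence at most $(1/2+\zeta)n$. Therefore a good pair forms an edge with all but at most $2\zeta n$ vertices of its proper side.

\begin{claim}\label{extend}
Let $Z_1,Z_2,Z_3\in\{X,Y\}$, with an even number of them equal to $X$, and let $v\notin W\cup Z_3$. Let $P\subseteq Z_1$ and $Q\subseteq Z_2$ be disjoint sets of good vertices outside $W\cup\{v\}$ such that all pairs between $P$ and $Q$ are good. If the pairs of $N(v)$ between $P$ and $Q$ contain a link of $F$, then the required copy of $F$ exists.
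\end{claim}

\begin{proof}
Name the classes of $F$ so that this is the link of $u\in V_3$, with its vertices from $V_1$ in $P$ and those from $V_2$ in $Q$. Discard from $P$ and $Q$ the vertices not used by the link. Then enlarge both sets to size $m$, one vertex at a time, keeping the hypotheses of the claim. This is possible because each step excludes at most $(m+1)\zeta n/4+O(1)<n/3$ vertices.

The $m^2$ pairs between $P$ and $Q$ have proper side $Z_3$, so they have at least $n/3-2m^2\zeta n$ common neighbours there. Choose $m$ of these outside $W\cup P\cup Q$. Extend the embedding of the link by sending the rest of $V_1$ to $P$, the rest of $V_2$ to $Q$, the vertex $u$ to $v$, and $V_3\setminus\{u\}$ to the chosen common neighbours. This is a copy of $F$ disjoint from $W$.

Let $S$ be the union of the classes $V_j$ with $Z_j=X$. Then $S\in\T_0(F)$. Each class $V_j$ is embedded in $Z_j$, apart from the single vertex $u$. So the copy has type $|S|\pm1$.
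\end{proof}

We distinguish two cases.

\medskip
\noindent{\it Case 1. Some good vertex $v\notin W$ forms bad pairs with at least $2K$ good vertices outside $W$.}

Choose a set $P_0$ of $K$ of these vertices in one part $Z_1$. The pairs $vw$ with $w\in P_0$ all have the same proper side. Let $Z_2$ be the other part. Each $w\in P_0$ has more than $\zeta n$ vertices $x\in Z_2$ with $vwx\in E(H)$. At least $\zeta n/3$ of them are good, lie outside $W\cup P_0$, and form a good pair with $w$. Join $w$ to these vertices in an auxiliary bipartite graph.

On average, a vertex $x$ of $H$ is joined to at least $K\zeta/3=m$ vertices of $P_0$. By convexity there are at least $n$ pairs $(P,x)$ in which $P$ is an $m$-subset of $P_0$ joined completely to $x$. As $n>m\binom Km$, the auxiliary graph contains a $K_{m,m}$, with sides $P\subseteq Z_1$ and $Q\subseteq Z_2$. It consists of good pairs of $N(v)$, and it contains a link of $F$. The triples $vwx$ lie outside $\B_0[X,Y]$, so $v$ is not in the proper side $Z_3$ of these pairs. Hence Claim~\ref{extend} applies.

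\medskip
\noindent{\it Case 2. There is no such vertex.}

Let $Z_3$ be a part of size at most $n/2$. Put $(Z_1,Z_2)=(X,Y)$ if $Z_3=X$, and $(Z_1,Z_2)=(Y,Y)$ otherwise. Let $N=\lfloor n/(20K)\rfloor$, and choose a set $P$ of $N$ good vertices in $Z_1\setminus W$. At most $2KN\le n/10$ good vertices outside $W$ form a bad pair with a vertex of $P$. So there is a set $Q$ of $N$ good vertices in $Z_2\setminus(W\cup P)$ such that all pairs between $P$ and $Q$ are good.

Since $|Z_3|\le n/2$ and $C>|W|$, each of these pairs has more than $Cz(n,F)/n$ neighbours outside $W\cup Z_3$. By averaging, some vertex $v\notin W\cup Z_3$ forms an edge with more than
\[
\frac{Cz(n,F)}{n}\cdot\frac{N^2}{n}\ge z(n,F)
\]
of them, where we use $C\ge(30K)^2$. None of these pairs contains $v$, so we may remove $v$ from $P\cup Q$. By the definition of $z(n,F)$, they contain a link of $F$. Hence Claim~\ref{extend} applies again.\qed

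\end{document}
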